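\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{S\arabic{lem}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\1{\mathbf{1}}

\title{Spatial birth-death-move processes in infinite volume:\\ identification and estimation from two frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A birth-death-move process describes individuals that appear, move and disappear at rates depending on their neighbours. Its intensities are usually estimated by following a finite population over a long period, continuously or with a vanishing time step. We consider the opposite situation, where an infinite population in $\R^d$ is observed only twice, at an arbitrary lag. Any number of events may occur between the two frames, and we assume neither reversibility nor temporal equilibrium. On a lattice, such data need not determine the rates. We prove that in continuous space they do, in three non-parametric settings with bounded finite-range interactions. If the interactions level off at high density, two unlabelled frames determine the birth rate, the death rate, the diffusion constant and an interacting drift. If the individuals are Brownian and tracked, no condition at high density is needed. If they are motionless, a local bound on the population suffices. For Brownian or motionless individuals we deduce an estimator that is consistent as the observation window grows. In smooth parametric models with Brownian motion, it converges at the inverse square root of the volume on a dense open set of parameters.
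\end{abstract}

\section{Introduction}

Spatial birth-death processes go back to Preston \cite{preston}. Lavancier and Le Gu\'evel \cite{LL} allowed the individuals to move, and constructed kernel estimators of the birth and death intensities as functions of the current configuration. Ergodicity of these birth-death-move processes is studied further in \cite{LLM}, and parametric likelihood inference in continuous time in \cite{BL}. The statistical theory concerns a finite population observed over a long period. For discrete observations, \cite{LL} requires the time step to vanish, so that almost every birth and death is seen.

Data are often of another kind. The frame rate is fixed by the instrument: the sequences analysed in \cite{LL} contain about one jump per step. Trajectories are reconstructed by a tracking algorithm rather than observed. And a survey may cover a large region at very few dates. Our aim is to decide whether the dynamics can still be recovered in the most extreme of these situations: two frames, any lag $\Delta>0$, a large window, and possibly no tracking.

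The first difficulty is aliasing. Different generators can have the same transition kernel at lag $\Delta$, already for finite Markov chains \cite{SS,BS}. For reversible diffusions, the generator is a logarithm of the transition operator, and spectral methods lead to non-parametric estimators from a long trajectory \cite{GHR,nickl}. Our processes are not reversible, and in infinite volume there is no discrete spectrum to work with. Unlabelled finite particle systems are treated in \cite{HHB}, where identities are reconstructed as $\Delta\to0$, and in \cite{WL}, through the weak evolution equation of the empirical measure. The closest work in our asymptotic regime is \cite{JPXW}, on growing windows with few dates. There the model is specified in discrete time, so that the recovery of a continuous-time dynamics is not at issue. We know of no earlier identification result for an infinite birth-death-move process at an arbitrary lag.

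We define the process in Section~\ref{sec:model} and state the three identification theorems in Section~\ref{sec:id}. They recover the local birth and death rates, hence both the intensities and the transition kernels of \cite{LL}. Section~\ref{sec:est} turns them into a consistent estimator. The common principle is that a large first frame contains every local pattern, including patterns that simplify the unobserved dynamics. For unlabelled frames we use a hole in a dense cloud, which closes almost at once and so acts as a fast shutter. For tracked frames we use an individual with a very large displacement, which interacts with a given region only briefly. For motionless individuals we use a wall of survivors, which isolates a finite system.

The second device adapts the high-velocity method of inverse scattering \cite{EW}. We also use that a generator commutes with its transition operator, as in \cite{HS}. The graphical construction follows \cite{FFG,GK}, and the estimator is a method of simulated moments \cite{mcf}. All proofs are in the supplementary material at the end of the article.

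\section{Birth-death-move processes in infinite volume}\label{sec:model}

\subsection{Definition and notation}

A configuration is a locally finite subset $x$ of $\R^d$, $d\ge1$, and $x(D)$ is its number of points in $D$. We write $B(z,\ell)$ for balls and $B_\ell=B(0,\ell)$. ``Almost every configuration'' refers to the unit Poisson law in a bounded set.

A \emph{model} is $\theta=(\sigma,a,b,c)$, where $\sigma\ge0$ and $a,b,c$ are measurable functions of a configuration, with values in $\R^d$, $\R_+$ and $\R_+$. Put $b(u,x)=b(x-u)$, and likewise for $a$ and $c$. In configuration $x$, births occur with intensity $b(u,x)\,du$. The individual at $u\in x$ dies at rate $c(u,x\setminus u)$ and moves according to $du=a(u,x\setminus u)\,dt+\sigma\,dW$. We always assume the following.

\begin{itemize}
\item[\bf(H1)] There are $R,M,c_*>0$ such that $a,b,c$ depend only on $x\cap B_R$, with $\sigma,|a|,b\le M$ and $c_*\le c\le M$. These functions are continuous at almost every configuration.
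\end{itemize}

Two models \emph{coincide} if they have the same $\sigma$ and their functions agree almost everywhere.

The process $(X_t)$ is driven by independent inputs. The \emph{proposals} form a Poisson process of intensity $M$ on $\R_+\times\R^d$. A \emph{candidate} is a proposal or a point of $X_0$. From its appearance on, each candidate carries a Brownian motion and a Poisson process of \emph{checks} of rate $M$. Proposals and checks are called \emph{events}, and have uniform marks in $[0,M]$. A proposal at $(t,u)$ is a birth if its mark is below $b(u,X_{t^-})$. A living individual at $u$ dies at a check if the mark is below $c(u,X_{t^-}\setminus u)$.

A birth-death-move process is any process obeying these rules and adapted to a filtration for which the inputs are Poisson and Brownian. For $a=0$ it exists and is unique (Section~\ref{S:loc}). For $a\ne0$ we do not address these two questions: Theorem~\ref{th:unl} applies to every solution.

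A law on configurations is \emph{tempered} if $\sup_z\E\,X(B(z,1))^p<\infty$ for all $p$. The law $\mu$ of the first frame $X_0$ is unknown, and subject to the following condition.

\begin{itemize}
\item[\bf(H2)] $\mu$ is tempered. For every ball $D$, replacing $X_0\cap D$ by an independent unit Poisson process gives a law absolutely continuous with respect to $\mu$.
\end{itemize}

The \emph{unlabelled} observation is $(X_0,X_\Delta)$. The \emph{tracked} observation also records which points of $X_0$ and $X_\Delta$ are the same individual. Nothing is recorded between $0$ and $\Delta$.

\subsection{Examples}

\noindent{\it Example 1}: If births are restricted to a bounded set $\Lambda$ and $X_0$ is finite, the intensities in the notation of \cite{LL} are
\[\beta(x)=\int_\Lambda b(u,x)\,du,\qquad \delta(x)=\sum_{u\in x}c(u,x\setminus u).\]
The transition kernels are $b/\beta$ and $c/\delta$. Condition (H1) allows Strauss and area-interaction births, and many-body rates such as bounded functions of the local Delaunay tessellation.

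\medskip
\noindent{\it Example 2}: Condition (H2) holds for Poisson processes and for Gibbs processes with a positive, bounded Papangelou intensity. If $a=0$ and $b>0$, it also holds for the state at any positive time of a process started from a tempered law (Lemma~\ref{lem:tol}). It thus covers every tempered equilibrium of such a process, whether unique or not.

\medskip
\noindent{\it Example 3}: Identification fails in discrete space. Take two sites, and let $\Pi$ be the permutation matrix of the cycle $\varnothing\to\{1\}\to\{1,2\}\to\{2\}\to\varnothing$. Then $L=p(\Pi-I)+p'(\Pi^{-1}-I)$ is a birth-death generator. If $p'>\pi/\Delta$, replace $(p,p')$ by $(p+\pi/\Delta,p'-\pi/\Delta)$. This adds to $\Delta L$ a commuting normal matrix with eigenvalues $0,\pm2\pi i$. The rates change but $e^{\Delta L}$ does not. Independent copies give an infinite system with the same defect.

\section{Identification from two frames}\label{sec:id}

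\subsection{Unlabelled frames}

In \cite{LL} the population is bounded by an unknown number $n^*$. In the same spirit, we ask that interactions level off in crowded places.

\begin{itemize}
\item[\bf(H3)] There are $r,\gamma>0$ and constants $a_\infty,b_\infty,c_\infty$ such that, with $n=x(B_r)$,
\[|b(x)-b_\infty|\le M(1+n)^{-\gamma},\qquad |a(x)-a_\infty|+|c(x)-c_\infty|\le M(1+n)^{-1-\gamma}.\]
\end{itemize}

None of these constants has to be known. Strauss births with a constant death rate satisfy (H3). So does any model, once its coefficients are set to constants above $n^*$ neighbours, however large $n^*$ is. The drift need not be a gradient.

\begin{theo}\label{th:unl}
Let $\Delta>0$. Consider two processes whose models satisfy (H1), (H3) and $\sigma>0$, and whose first frames have the same law, satisfying (H2). Suppose that
\[\E\Big[\sum_{u\in X_\Delta}\varphi(u)\,\Big|\,X_0\Big]\]
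is the same function of $X_0$ for both, for every $\varphi\in C_c^\infty(\R^d)$. Then the two models coincide. In particular, the law of two unlabelled frames determines $(\sigma,a,b,c)$.
\end{theo}

The proof places a pattern $\xi$ in a hole of a cloud with intensity $\rho$. The hole fills at a sharply defined time of order $1/\log\rho$, after which the individuals are almost free. The mean of the second frame therefore records the action of the generator at $\xi$, blurred by a Gaussian kernel.

\subsection{Tracked frames}

For tracked Brownian individuals, (H3) can be dropped.

\begin{theo}\label{th:tr}
Let $\Delta>0$. Consider two models satisfying (H1), with $a=0$ and $\sigma>0$, started from the same law, satisfying (H2). If the tracked observation has the same law under both, then they coincide.
\end{theo}

An individual travelling at speed $k$ spends a time of order $1/k$ near each of its endpoints. The first-order effects near its starting point give $c$, and those near its arrival point give $b$, both up to an additive constant. A commutation argument removes the constants.

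\subsection{Motionless individuals}

When $\sigma=0$ and $a=0$, locations identify the survivors and tracking is automatic. Fix $\kappa\ge1$ and $0<r\le R/2$. Call a configuration \emph{admissible} if no ball of radius $r$ contains more than $\kappa$ of its points. The case $\kappa=1$ is a hard core.

\begin{itemize}
\item[\bf(H4)] For admissible $x$, $b(u,x)>0$ if and only if $x\cup u$ is admissible. The law $\mu$ is carried by admissible configurations, and the absolute continuity in (H2) holds on the set of such configurations.
\end{itemize}

\begin{theo}\label{th:still}
Let $\Delta>0$. Consider two models with $\sigma=0$ and $a=0$, started from the same law and satisfying (H1) and (H4). If $(X_0,X_\Delta)$ has the same law under both, then their rates $b(u,x)$ and $c(u,x)$ agree for almost every $(u,x)$ such that $x\cup u$ is admissible.
\end{theo}

\section{Estimation in a growing window}\label{sec:est}

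Let $a=0$, and let $Y$ be the observation, seen in the window $\Lambda_n=B_n$. Let $\Theta$ be a set of models with common $R$ and $M$. We assume that one of the three theorems applies to every pair in $\Theta$, with $Y$ tracked in the case of Theorem~\ref{th:tr}. We assume also that distinct elements of $\Theta$ are distinct in the sense of that theorem, and that $\Theta$ is compact for the distance
\[|\sigma-\sigma'|+\sum_{m\ge1}2^{-m}\sup_{x(B_R)\le m}\big(|b-b'|+|c-c'|\big)(x).\]
By the Arzel\`a--Ascoli theorem, this allows Lipschitz balls for the optimal matching distance used in \cite{LL}.

Let $(h_j)_{j\ge1}$ be the indicators of a countable $\pi$-system that generates the $\sigma$-field of $Y$ and contains a generating $\pi$-system for $X_0$. We arrange that $h_j$ depends only on the observation in $B_j$. Run model $\theta$ from $X_0\cap\Lambda_n$, with births restricted to $\Lambda_n$. Let $m_j^n(u,\theta)$ be the conditional mean of $h_j(Y-u)$ in this finite system, which can be simulated. Writing $\mathrm{Av}_n$ for the average over $u\in B_{n-\sqrt n}$, we set
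\[C_n(\theta)=\sum_{j\le\sqrt n/2}2^{-j}\big|\mathrm{Av}_n\{h_j(Y-u)-m_j^n(u,\theta)\}\big|,\qquad \hat\theta_n\in\operatorname*{argmin}_{\theta\in\Theta}C_n(\theta).\]

\begin{theo}\label{th:est}
Assume that $\mu$ is invariant and ergodic under spatial translations, and that the true model $\theta_0$ belongs to $\Theta$.
\begin{itemize}
\item[(i)] $\hat\theta_n\to\theta_0$ in probability as $n\to\infty$.
\item[(ii)] In the setting of Theorem~\ref{th:unl} or~\ref{th:tr}, consider pairwise distinct models indexed by an open set $U\subset\R^p$, with $(\sigma,b,c)$ of class $C^2$ in the parameter for the uniform norm. There is a dense open set $U_0\subset U$, independent of $\mu$, such that for $\Theta\subset U$ compact and $\theta_0\in U_0\cap\Theta$,
\[\hat\theta_n-\theta_0=O_p(|\Lambda_n|^{-1/2}).\]
\end{itemize}
\end{theo}

No mixing condition on $X_0$ is needed, because the contrast is centred conditionally on $X_0$.

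Some questions remain open. The identification proofs rely on very rare patterns and give no useful non-parametric rate. We have not shown that $U_0=U$, nor constructed an estimator for $a\ne0$. We also do not know whether (H3) or the local bound in (H4) can be removed.

\appendix
\renewcommand{\thesection}{S-\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplementary material}

When two models are compared, we take common constants in (H1) and (H3), and write $\bar b=b_1-b_2$, and so on. The notation $O(\ell^{-\infty})$ means $O(\ell^{-p})$ for every $p$, uniformly over initial laws with common moment bounds. We put $D_wG(x)=G(x\cup w)-G(x)$.

We use two formulas for a Poisson process $X$ with intensity $\rho$ \cite[Chapters 4 and 19]{LP}. The Mecke formula is $\E\sum_{u\in X}g(u,X\setminus u)=\int\E g(u,X)\rho(u)\,du$. The perturbation formula is $\frac d{d\tau}\E_{\rho_\tau}G=\int\dot\rho_\tau(w)\,\E_{\rho_\tau}D_wG\,dw$, for bounded local $G$.

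\section{Construction and locality}\label{S:loc}

Here $a=0$, and we work on $[0,2\Delta]$. A candidate $g$ starting at $z_g$ follows $z_g+\sigma W^g$, whether alive or not. It stays within $\varrho_g=M\sup|W^g|$ of $z_g$. Call $g$ and $g'$ neighbours if $|z_g-z_{g'}|\le R+\varrho_g+\varrho_{g'}$. A \emph{chain} is a sequence of events with decreasing times, in which consecutive events belong to equal or neighbouring candidates.

Let $\mathcal G(z)=\{g:|z_g-z|\le R+1+\varrho_g\}$. Let $r(z)$ be the supremum of $|z_g-z|$ over $\mathcal G(z)$ and over the neighbours of all candidates met by chains starting in $\mathcal G(z)$. It does not depend on $\theta$.

\begin{lem}\label{lem:loc}
If $X_0$ is tempered, then $\P(r(z)>\ell)=O(\ell^{-\infty})$ uniformly in $z$.
\end{lem}

\begin{proof}
Take $z=0$ and $h=\ell^{1/(4d)}$. Outside an event of probability $O(\ell^{-\infty})$, we have $\varrho_g\le h$ when $|z_g|\le2\ell$, and $\varrho_g\le|z_g|/4$ otherwise. For large $\ell$, the candidates of $\mathcal G(0)$ then start in $B_{2h}$, and the neighbours of a candidate starting in $B_\ell$ start within $3h$ of it. So $r(0)>\ell$ requires a chain of at least $\ell/(4h)$ events whose candidates start in $B_\ell$.

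Cut $[0,2\Delta]$ into $\lceil\sqrt\ell\rceil$ equal intervals and fix $m$. For large $\ell$, one interval contains $m$ consecutive events of the chain. Their candidates start in a ball of radius $3mh+\sqrt d$ centred in $\mathbb Z^d\cap B_{2\ell}$. For a given ball and interval, the $m$-th factorial moment of the number of such events is at most $C_m(h^d\ell^{-1/2})^m=C_m\ell^{-m/4}$. A union bound gives $O(\ell^{d+1/2-m/4})$, and $m$ is arbitrary.
\end{proof}

On $\{r(z)\le\ell\}$, the history of $B(z,R+1)$ is decided by a finite recursion in the order of time. It is the same as in the \emph{truncated system} built from the candidates starting in $B(z,\ell)$. This gives existence, uniqueness and the Markov property. It remains true in the presence of an extra individual that has a prescribed path and no events.

Call a law \emph{regular} if it is tempered and its restriction to each ball is absolutely continuous with respect to the Poisson law. Regularity is preserved by the dynamics.

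\begin{lem}\label{lem:transfer}
If two models with $a=0$ give the same law to the tracked observation under a law $\mu$ satisfying (H2), then they do so under every regular initial law $\nu$.
\end{lem}

\begin{proof}
Let $\nu_N$ be the product of $\nu$ in $B_N$ and $\mu$ outside. By (H2), $\nu_N\ll\mu$, so the two laws agree under $\nu_N$. The $\nu_N$ are uniformly tempered. By Lemma~\ref{lem:loc}, means of bounded local functions of the observation under $\nu_N$ converge to those under $\nu$.
\end{proof}

\begin{lem}\label{lem:tol}
If $a=0$, $b>0$ and $X_0$ is tempered, then the law of $X_t$ satisfies (H2) for $t>0$.
\end{lem}

\begin{proof}
Temperedness is inherited from the candidates. Let $A$ be a null set for $X_t$, $D$ a ball and $m\ge0$. During $(t-\eta,t)$, add to the inputs a check with mark below $c_*$ for each individual of $X_t\cap D$. Add also $m$ independent proposals, whose paths stay within distance $1$ of $D$ and end at a configuration $\xi$ with positive density on $D^m$. By the Mecke formula, the modified inputs have an absolutely continuous law, so their output is almost surely outside $A$.

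With probability tending to one as $\eta\to0$, the individuals concerned stay near $D$ and no original event occurs near $D$ in that period. On this event, and given everything but the new marks, the output is $(X_t\setminus D)\cup\xi$ with positive probability. Hence $(X_t\setminus D)\cup\xi\notin A$ almost surely.
\end{proof}

\section{Proof of Theorem~\ref{th:unl}}

\paragraph{The mean equation.}
Let $U_t\varphi(u)=e^{-c_\infty t}\,\E\varphi(u+a_\infty t+\sigma W_t)$ and $\psi_t=U_{\Delta-t}\varphi$. It\^o's formula, summed over the individuals, gives
\begin{equation}\label{mean}
\E\Big[\sum_{X_\Delta}\varphi\,\Big|\,X_0\Big]=\sum_{X_0}U_\Delta\varphi+b_\infty\int_0^\Delta e^{-c_\infty t}dt\int\varphi+F(X_0),
\end{equation}
where $F(X_0)=\int_0^\Delta\E[S(X_t,\psi_t)\mid X_0]\,dt$ and
\[S(x,\psi)=\int\{b(w,x)-b_\infty\}\psi(w)\,dw+\sum_{u\in x}\Big[\{a(u,x\setminus u)-a_\infty\}\cdot\nabla\psi(u)-\{c(u,x\setminus u)-c_\infty\}\psi(u)\Big].\]
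The sums are integrable by temperedness and the Gaussian decay of $\psi_t$.

Partition $\R^d$ into equal cubes $Q$ of diameter less than $\min(r,1)$. By (H3), the sum of $|a-a_\infty|+|c-c_\infty|$ over the individuals in $Q$ is at most $C(1+x(Q))^{-\gamma}$. Thus
\begin{equation}\label{Sbound}
|S(x,\psi)|\le C\sum_Q(1+x(Q))^{-\gamma}\sup_Q(|\psi|+|\nabla\psi|),
\end{equation}
and $F$ is bounded.

Let $g$ be the difference between the functions $U_\Delta\varphi$ of the two models. By \eqref{mean}, $\sum_{X_0}g$ is almost surely bounded. By (H2), this remains true after resampling any ball by a Poisson process, which forces $g=0$. The Gaussian kernels of $U_\Delta$ therefore agree, and the models share $\sigma$, $a_\infty$ and $c_\infty$.

\paragraph{Flooding.}
Let $\nu$ be the law of the union of three independent parts:
\begin{itemize}
\item a configuration $\xi\subset B_{R+1}$ with an absolutely continuous law;
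\item a Poisson \emph{cloud} of intensity $\rho$ in $B_N\setminus B_L$;
\item a sample of $\mu$ outside $B_N$.
\end{itemize}
Since $\nu\ll\mu$, we may start both processes from $\nu$ by reweighting $X_0$. Take $L$ large and $N>L+2$. Let $H$ be the union of the cubes meeting $B_{L+1}$, and put
\[\varepsilon=\frac{L^2}{2\sigma^2\log\rho},\qquad\omega=\frac{2R+11}{L}<1.\]
We claim that, for some $\gamma'>0$ and $C$ independent of $\rho$ and $N$,
\begin{equation}\label{flood}
\E(1+X_t(Q))^{-\gamma}\le C\rho^{-\gamma'}
\end{equation}
for all $Q\subset B_N$ and $t\le\Delta$, provided that $t\ge(1+\omega)\varepsilon$ when $Q\subset H$.

Call a member $z$ of the cloud \emph{good} if it has no check before $t$, and if its free path $z+a_\infty s+\sigma W_s$ stays within distance $K$ of $Q$ up to time $t$ and ends in the middle half of $Q$. Here $K$ is a large constant depending on $L$. The number of good members is Poisson, with some mean $m$.

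A good member is alive at time $t$. It lies in $Q$ unless $\int_0^t|a-a_\infty|\,ds$ along its path is at least a quarter of the side of $Q$. The true paths of good members stay within $K+M\Delta$ of $Q$. By the bound preceding \eqref{Sbound}, the sum of these integrals is at most a constant. So all but a bounded number of good members lie in $Q$, and it suffices to bound $m$ below by a positive power of $\rho$.

If $Q\not\subset H$, the members starting in the middle half of $Q$ give $m\ge C^{-1}\rho$. If $Q\subset H$, the cloud covers a unit ball within distance $L+3$ of every point of $Q$. The corresponding Brownian bridges stay within $K$ of $Q$ with probability at least $1/2$. Therefore
\[m\ge C^{-1}\rho\,e^{-(L+3)^2/(2\sigma^2t)}\ge C^{-1}\rho^{\,1-(1+3/L)^2/(1+\omega)}.\]
The exponent is positive, which proves \eqref{flood}.

Choose $N=N(\rho)$ so large that the cubes not contained in $B_N$ contribute at most $1/\rho$ to $F$. If the cloud fills all of $B_N$, the same argument gives \eqref{flood} without exception, so $\E_\nu F\to0$ as $\rho\to\infty$. By \eqref{mean}, the models share $b_\infty$. Hence $F_1=F_2$ almost surely.

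\paragraph{The shutter.}
Fix $\psi\in C_c^\infty(B_1)$ and $\eta>0$. There is $\varphi\in C_c^\infty$ such that $U_\Delta\varphi$ is within $\eta$ of $\psi$ in $C^1(\bar B_{L+2})$. Indeed, a compactly supported distribution whose convolution with a Gaussian vanishes is zero, so this follows from the Hahn--Banach theorem. By \eqref{Sbound} and \eqref{flood}, as $\rho\to\infty$,
\[\Big|\E_\nu F-\int_0^{(1+\omega)\varepsilon}\E S(X_t,\psi)\,dt\Big|\le C_L\eta\varepsilon+o(\varepsilon).\]

The mean number of individuals starting outside $B_L$ that enter $B_{R+1}$ before time $(1-\omega)\varepsilon$ is at most
\[\rho^{\,1-(1-(R+2)/L)^2/(1-\omega)+o(1)}\longrightarrow0.\]
With probability tending to one, during this period no proposal enters $B_{R+1}$ and $\xi$ has no check. The displacements of $\xi$ tend to zero. So $S(X_t,\psi)\to S(\xi,\psi)$ in probability, uniformly over the period, by (H1). Since $|S(\cdot,\psi)|\le C_\psi$ independently of $L$,
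\[\limsup_{\rho\to\infty}\big|\varepsilon^{-1}\E_\nu F-\E S(\xi,\psi)\big|\le3C_\psi\omega+C_L\eta.\]

Let $\eta\to0$ and then $L\to\infty$. We obtain $\E S_1(\xi,\psi)=\E S_2(\xi,\psi)$. The law of $\xi$ being arbitrary, for almost every $\xi$ the distribution
\[\psi\mapsto\int\bar b(w,\xi)\psi(w)\,dw+\sum_{u\in\xi}\{\bar a(u,\xi\setminus u)\cdot\nabla\psi(u)-\bar c(u,\xi\setminus u)\psi(u)\}\]
vanishes on $B_1$. Its density, its dipoles and its atoms must vanish separately. By translation invariance, $\bar a=0$ and $\bar b=\bar c=0$ almost everywhere. \qed

\section{Proof of Theorem~\ref{th:tr}}

By Lemma~\ref{lem:transfer}, we may use any regular initial law. Under a Poisson one, the displacement of a surviving individual has a sub-probability density between $e^{-M\Delta}$ and $1$ times the $\mathcal N(0,\sigma^2\Delta I)$ density. Its tail shows that the models share $\sigma$.

\subsection{Fast probes}

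A \emph{probe} is an extra individual that cannot die, and whose path $Z$ is independent of the inputs. Let $X^Z$ be the process of the other individuals, and put
\[\Gamma=\exp\Big(-\int_0^\Delta c(Z_t,X_t^Z)\,dt\Big).\]
We use initial Poisson laws with intensity $\lambda+\phi$, where $\lambda\ge0$ is constant and $\phi\ge0$ is bounded with compact support. The points of a configuration at time $\Delta$ are marked as survivors or newborn. Our test functions are $F=\exp(-\sum_{\rm survivors}f_1-\sum_{\rm newborn}f_2)$, with $f_1,f_2\ge0$ continuous and compactly supported.

Add to $X_0$ an ordinary individual whose position has a density. Given its Brownian path $Z$, the mean of $F$ on the event that it survives is $\E[\Gamma F(X^Z_\Delta)\mid Z]$. Its two endpoints are observed on that event. Hence $\E[\Gamma F(X^Z_\Delta)]$ is the same in both models when $Z$ is a Brownian bridge between almost any two points. Fix a unit vector $e$ and mix over one endpoint. For almost every $v$, the equality then holds for the \emph{forward} and \emph{backward} probes
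\[Z_t=v+kte+\sigma W_t\qquad\text{and}\qquad Z_t=v+k(\Delta-t)e+\sigma W_{\Delta-t}.\]
Translating $v$ amounts to translating $\phi$ and $F$. Both sides are thus continuous in $v$, and we take $v=0$.

Let $\Psi(\rho)$ be the mean of $c$ under the Poisson law with intensity $\rho$. Counting $w$ as newborn, put
\[K^vF(x)=\int\{b(w,x\cup v)-b(w,x)\}D_wF(x)\,dw-\sum_{u\in x}\{c(u,(x\setminus u)\cup v)-c(u,x\setminus u)\}D_uF(x\setminus u).\]

\begin{lem}\label{lem:probe}
As $k\to\infty$, the forward probe satisfies
\begin{equation}\label{fwd}
k\Big(1-\frac{\E_{\lambda+\phi}\Gamma}{\E_\lambda\Gamma}\Big)\to\int_0^\infty\{\Psi(\lambda+\phi(\cdot+se))-\Psi(\lambda)\}\,ds.
\end{equation}
Under the unit Poisson initial law, the backward probe satisfies
\begin{equation}\label{bwd}
k\Big(\frac{\E[\Gamma F(X^Z_\Delta)]}{\E\Gamma}-\E F(X_\Delta)\Big)\to\int_0^\infty\big\{\E K^{se}F(X_\Delta)-\mathrm{Cov}(F(X_\Delta),c(se,X_\Delta))\big\}\,ds.
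\end{equation}
\end{lem}

\begin{proof}
Use $s=kt$ or $s=k(\Delta-t)$ as a parameter. The probe is then at $Z(s)=se+\sigma W_{s/k}$, and we write $c_s$ for the integrand of $\Gamma$ at that time. Let $\ell=k^{1/(5d)}$. Outside an event of probability $O(k^{-\infty})$, $|Z(s)-se|$ is at most $\ell/10$ for all $s$, and at most $1$ for $s\le8\ell$. We condition on such a path. Write $F^Z=F(X^Z_\Delta)$ and $F^0=F(X_\Delta)$.

\emph{Decoupling.} Compute $c_s$ in the truncated system on $B(Z(s),\ell)$, and $F^Z$ in that on $B_\ell$. By Lemma~\ref{lem:loc}, the resulting errors have mean $O(k^{-\infty})$. Split $\Gamma=\Gamma_0\Gamma_1\Gamma_2$ according to $s\le3\ell$, $3\ell<s\le6\ell$ and $s>6\ell$. Both $\Gamma_0-1$ and $\Gamma_1-1$ are $O(\ell/k)$, so
\[F^Z\Gamma=F^Z\Gamma_1\Gamma_2+F^Z(\Gamma_0-1)\Gamma_2+O(\ell^2/k^2).\]
Candidates starting in disjoint sets are independent. Thus $F^Z$ is independent of $\Gamma_1\Gamma_2$, and $F^Z(\Gamma_0-1)$ is independent of $\Gamma_2$. With $V=\E[\Gamma_1\Gamma_2]\in[e^{-M\Delta},1]$, we get
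\begin{equation}\label{dec}
\E[\Gamma F^Z]=V\Big(\E F^Z-\frac1k\int_0^{3\ell}\E[F^Zc_s]\,ds\Big)+o(1/k).
\end{equation}
For large $k$, the factor $V$ depends on the path but not on $F$ or $\phi$.

\emph{Forward probe.} Apply \eqref{dec} with $F=1$ to both intensities. By Lemma~\ref{lem:loc}, $|\E_{\lambda+\phi}c_s-\E_\lambda c_s|\le C(1+s)^{-2}$. For fixed $s$, the time $s/k$ tends to zero. By (H1), this difference then tends to the integrand in \eqref{fwd}, in probability with respect to the path. Dominated convergence and averaging over the path give \eqref{fwd}.

\emph{Backward probe.} By \eqref{dec},
\[k\big(\E[\Gamma F^Z]-\E F^0\,\E\Gamma\big)=V\Big\{k\,\E(F^Z-F^0)-\int_0^{3\ell}\big(\E[F^Zc_s]-\E F^0\,\E c_s\big)ds\Big\}+o(1).\]
Let $I$ be the final time interval $\{s\le8\ell\}$. By Lemma~\ref{lem:loc}, outside an event of probability $O(k^{-\infty})$, the processes $X$ and $X^Z$ agree in $B_{6\ell}$ before $I$, and the candidates visiting $B_{4\ell}$ stay in $B_{5\ell}$. The probability of at least one event in $I\times B_{5\ell}$ is $O(\ell^{d+1}/k)$. That of at least two is $O(\ell^{2d+2}/k^2)=o(1/k)$.

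By the first bound, we may replace $X^Z$ by $X$ in the integral, at a cost $O(\ell^{d+2}/k)=o(1)$. The integrand becomes $\mathrm{Cov}(F^0,c(Z(s),X_{\Delta-s/k}))$. It is $O((1+s)^{-2})$ by truncation and independence, and it converges to the covariance in \eqref{bwd}.

By the second bound, only a single event contributes to $\E(F^Z-F^0)$, up to $o(1/k)$. The Mecke formula for proposals and checks gives
\[k\,\E(F^Z-F^0)=\int_0^{8\ell}\E K_{k,s}\,ds+o(1).\]
Here $K_{k,s}$ is $K^{Z(s)}F$, with the rates evaluated at time $\Delta-s/k$ and the increments of $F$ evaluated after moving the candidates to time $\Delta$. The candidate concerned must go from $B(Z(s),R)$ to the support of $f_1+f_2$, so $\E|K_{k,s}|\le C(1+s)^{-2}$. For fixed $s$, $\E K_{k,s}\to\E K^{se}F(X_\Delta)$ by (H1) and the regularity of $X_\Delta$. Dominated convergence and averaging over the path give \eqref{bwd}.
\end{proof}

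The integrands in \eqref{fwd} and \eqref{bwd} are continuous in $s$. Translating $\phi$ or $F$ along $e$ moves the lower limit of integration. The limits therefore determine the integrands at $s=0$.

\subsection{The rates agree up to constants}

The left side of \eqref{fwd} is the same in both models. With $\lambda=0$, we get $\bar\Psi(\phi)=\bar c(\varnothing)$ for all $\phi$. Now
\begin{equation}\label{entire}
\Psi(\rho)=e^{-\int_{B_R}\rho}\sum_{m\ge0}\frac1{m!}\int_{B_R^m}c(\{u_1,\dots,u_m\})\prod_i\rho(u_i)\,du_i
\end{equation}
is an entire function of $\rho\in L^\infty(B_R)$, whose coefficients determine $c$ almost everywhere. Hence $\bar c$ equals a constant $q$.

The law of the marked configuration $X_\Delta$ is the same in both models. Since $\bar c$ is constant, so are the covariance in \eqref{bwd} and the death part of $K^vF$. With $g(w,x)=\bar b(w,x\cup\{0\})-\bar b(w,x)$, it follows that
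\begin{equation}\label{gid}
\E\int g(w,X_\Delta)\{F(X_\Delta\cup w)-F(X_\Delta)\}\,dw=0.
\end{equation}
The function $g$ vanishes for $|w|>R$ and depends on $x$ only in $D=B_{2R}$. Laplace functionals determine finite signed measures, so \eqref{gid} extends to all bounded measurable functions $F$ of the marked configuration in $D$.

Let $A$ be the event that $X_\Delta$ has no newborn in $D$. On $A$, the law of $X_\Delta\cap D$ dominates a multiple of a Poisson law. To see this, require that no proposal ends in $D$ and that the initial candidates ending in $D$ have no check.

Take $F=G(\text{survivors})\1_A$ in \eqref{gid}. This gives $\int g(w,x)\,dw=0$ for almost every $x$, so the term $F(X_\Delta)$ can be removed from \eqref{gid}. Next take $F=G(\text{survivors})\chi(y)$ when $y$ is the only newborn in $D$, and $F=0$ otherwise. This gives $g=0$ almost everywhere. Adding a point thus does not change $\bar b$, and $\bar b$ equals a constant $p$.

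\subsection{The constants vanish}

We consider two pairs of semigroups $T^1_t,T^2_t$.
\begin{itemize}
\item[(A)] They describe $(Z_t,X^Z_t)$ for the forward probe with $k$ fixed, weighted by $\exp(-\int_0^tc_i)$. The starting point of the probe has a bounded, compactly supported density. Put $f=1$ and $q'=q$.
\item[(B)] They describe $X_t$ without a probe. Put $f=\1\{x\cap Q=\varnothing\}$ for a unit cube $Q$, and $q'=0$.
\end{itemize}
By Lemma~\ref{lem:transfer}, $T^1_\Delta=T^2_\Delta=:T_\Delta$ almost everywhere under regular laws. Put $G=T_\Delta f$, and start from a Poisson law with intensity $\rho=\lambda+\phi$, $\lambda>0$. The semigroup property gives
\begin{equation}\label{comm}
\E_\rho[(T^1_t-T^2_t)G]=\E_\rho[T_\Delta(T^1_t-T^2_t)f].
\end{equation}

We expand both sides as $t\to0$. Let $\ell=t^{-1/(5d)}$. By Lemma~\ref{lem:loc}, replacing the argument $x$ of $G$ by $x\cap B_\ell$ costs $o(t)$. Two events occur in $[0,t]\times B_{3\ell}$ with probability $o(t)$. At a single event, the rates of the two models are evaluated at the same configuration and differ by $p$ or $q$. In case (A), the weights differ by $-qt+o(t)$ in mean.

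By the Mecke formula, the left side of \eqref{comm} is therefore $t\,\E[(\mathcal A-q')G]+o(t)$, where
\[\mathcal AG(x)=p\int D_wG(x)\,dw-q\sum_{u\in x}D_uG(x\setminus u),\]
and the mean is taken after free motion during time $t$. The freely moved configuration is Poisson, and the law of the freely moved state converges locally in total variation to the initial law. Moreover $\E|D_wG|=O(|w|^{-\infty})$ uniformly, by Lemma~\ref{lem:loc}. We may thus pass to the limit.

The same expansion, with the almost sure continuity of $f$, gives $t\,\E_\rho[T_\Delta(\mathcal A-q')f]+o(t)$ on the right. The terms in $q'$ cancel, and the Mecke formula yields
\begin{equation}\label{flow}
\int(p-q\rho(w))\,\E_\rho D_wG\,dw=\E_\rho[T_\Delta\mathcal Af].
\end{equation}
The decay of $\E|D_wG|$ also extends the perturbation formula to $G$.

Suppose that $q\ne0$. In case (A), $\mathcal Af=0$. Put
\[\zeta=e^{-q\tau},\qquad\lambda(\zeta)=p/q+\zeta(1-p/q),\qquad\rho_\tau=\lambda(\zeta)+\zeta\phi.\]
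For small $\tau$, this intensity is positive and satisfies $\dot\rho_\tau=p-q\rho_\tau$. By \eqref{flow}, $\E_{\rho_\tau}\Gamma$ does not depend on $\tau$. By continuity, this holds for the probe started at $0$. Use it for $\phi$ and for $\phi=0$, and apply \eqref{fwd}. We get
\[\Psi_1(\lambda(\zeta)+\zeta\phi)-\Psi_1(\lambda(\zeta))=\Psi_1(1+\phi)-\Psi_1(1)\]
for $\zeta$ near $1$. By \eqref{entire}, the left side is entire in $\zeta$, and it vanishes at $\zeta=0$. So $\Psi_1(1+\phi)=\Psi_1(1)$ for all $\phi\ge0$, and $c_1$ is constant by \eqref{entire} again. Then $c_2=c_1-q$ is constant too, and the survival probabilities $e^{-c_1\Delta}$ and $e^{-c_2\Delta}$ differ. This is a contradiction, so $q=0$.

Suppose now that $p\ne0$. In case (B), $\mathcal Af=-pf$. By \eqref{flow}, the void probability $v(\lambda)=\E_\lambda G$ satisfies $v'=-v$, so it is a multiple of $e^{-\lambda}$. But $Q$ is empty at time $\Delta$ if no proposal ends there and every initial candidate ending there has a check with mark below $c_*$. Thus
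\[v(\lambda)\ge\exp(-M\Delta-\lambda e^{-c_*\Delta}),\]
a contradiction as $\lambda\to\infty$. Hence $p=0$. \qed

\section{Proof of Theorem~\ref{th:still}}

\paragraph{Isolating a finite system.}
Let $D=B_{2R+1}$ and $A=B_{5R+1}\setminus D$. A \emph{wall} is an admissible $w\subset A$ such that $w\cup u$ is inadmissible for almost every $u\in A$. Walls form a set of positive measure. Indeed, adding uniform points of the available part of $A$ one at a time stops after boundedly many steps, and produces a wall with an absolutely continuous law.

Suppose that $X_0\cap A=w$ and that all of $w$ survives. Then there is no birth in $A$, and no individual interacts with both sides of $A$. On this event, the transition kernel inside $D$ is therefore $\gamma_ie^{\Delta L_i}$. Here $\gamma_i>0$ depends only on $w$ and the outside. The operator $L_i$ is the bounded generator of the inner system, killed at the death of a member of $w$ within distance $R$ of $D$.

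By (H4), we can fix $w$ and the outside so that the two kernels agree at almost every inner configuration $x$ with $w\cup x$ admissible. Adding a constant to $L_2$, we may assume that $e^{\Delta L_1}=e^{\Delta L_2}$.

For an inner configuration $x$, let $K_i$ be the restriction of $L_i$ to configurations containing $x$, where the death of a member of $x$ counts as killing. Survival is observed, so $e^{\Delta K_1}=e^{\Delta K_2}=:P$ for almost every $x$. Put $K=K_1-K_2$.

\paragraph{A convexity argument.}
Let $\nu$ be a finite measure and $f\ge0$ a bounded function with $\nu Pf>0$. We claim that
\begin{equation}\label{cvx}
\liminf_{m\to\infty}\frac{|\nu P^mKf|}{\nu P^mf}=0,\qquad\text{where }\nu P^mKf=\nu KP^mf.
\end{equation}
The identity holds because each $K_i$ commutes with $P$.

Put $g_i(t)=\log\nu e^{tK_i}f$, so that $|g_i(t)|\le Ct$ for $t\ge\Delta$. For $C$ large, $K_i+C$ is a non-negative kernel, and $e^{Ct+g_i(t)}$ is a power series with non-negative coefficients. Hence $Ct+g_i(t)$ is increasing and convex in $\log t$. This gives $|g_i'|\le C'$ and $g_i''\ge-C'/t$ for $t\ge\Delta$.

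The slopes $s_m=\{g_i((m+1)\Delta)-g_i(m\Delta)\}/\Delta$ are bounded and do not depend on $i$. They satisfy
\[s_{m-1}-C''/m\le g_i'(m\Delta)\le s_m+C''/m.\]
So $|g_1'-g_2'|(m\Delta)\le s_m-s_{m-1}+2C''/m$, whose Ces\`aro means tend to zero. This is \eqref{cvx}.

\paragraph{Downward induction.}
We show that, for almost every $x$, the operators $L_1$ and $L_2$ have the same diagonal entry at $x$ and the same rates between $x$ and almost every $x\cup u$. The inner population is bounded, so we may assume the result for configurations with more points than $x$. Then $K$ consists only of a diagonal entry at $x$, the births $\bar b(u,w\cup x)\,du$ from $x$, and the deaths $\bar c(u,w\cup x)$ from $x\cup u$ to $x$.

Since $c\ge c_*$, the probability $P(y,\{x\})$ is bounded below uniformly in $y$. As $P$ is sub-Markovian,
\[P^{m+1}1(x)\le P^m1(x)\le P^{m-1}1(x)\le CP^m(x,\{x\}).\]
Let $J$ be a set of locations $u$ of positive measure on which $b_1(u,w\cup x)$ is bounded below. We identify $J$ with the set of states $x\cup u$, $u\in J$, and apply \eqref{cvx} three times.
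\begin{itemize}
\item Take $\nu=\delta_x$ and $f=\1_J$. Then $\nu P^mKf=P^m(x,\{x\})\int_J\bar b$ and $\nu P^mf\le CP^m(x,\{x\})$. So $\int_J\bar b=0$.
\item Take $\nu$ to be Lebesgue measure on $J$ and $f=\1_{\{x\}}$. Then $\nu KP^mf=P^m(x,\{x\})\int_J\bar c$. Since $\nu\le CP(x,\cdot)$, we have $\nu P^mf\le CP^{m+1}1(x)\le C'P^m(x,\{x\})$. So $\int_J\bar c=0$.
\item By (H4), $\bar b$ and $\bar c$ now vanish at almost every admissible $u$. Taking $\nu=\delta_x$ and $f=\1_{\{x\}}$ shows that the diagonal entry vanishes.
\end{itemize}
This completes the induction. For $u\in B_1$ and $x\subset B_{R+1}$, the wall affects neither the rates nor admissibility, and the theorem follows. \qed

\section{Proof of Theorem~\ref{th:est}}

Let $m_j(\theta,x)=\E_\theta[h_j(Y)\mid X_0=x]$, and let $m_j^{(\ell)}$ be its version for the truncated system on $B_\ell$. The radii $r(z)$ do not depend on $\theta$. So for $\ell\ge2j$, Lemma~\ref{lem:loc} gives
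\begin{equation}\label{trunc}
\E\sup_\theta|m_j-m_j^{(\ell)}|(\theta,X_0)=j^d\,O(\ell^{-\infty}).
\end{equation}
Likewise, replacing $m_j^n(u,\theta)$ by $m_j(\theta,X_0-u)$ changes $C_n$ by $O(n^{-\infty})$ in mean, uniformly in $\theta$.

The variables $h_j(Y-u)-m_j(\theta_0,X_0-u)$ are centred given $X_0$. Truncated systems on disjoint balls are conditionally independent given $X_0$. By Lemma~\ref{lem:loc}, the absolute covariance of these variables therefore has integral $O(j^d)$. Hence, uniformly in $\theta$,
\begin{equation}\label{contrast}
C_n(\theta)=\sum_{j\le\sqrt n/2}2^{-j}\big|\mathrm{Av}_n\{m_j(\theta_0,X_0-u)-m_j(\theta,X_0-u)\}\big|+O_p(|\Lambda_n|^{-1/2}).
\end{equation}

\paragraph{Proof of (i).}
In a truncated system, condition on the $N$ candidates' starting points and on the $N'$ event times. The likelihood of the positions at the event times and at $\Delta$, and of the outcomes of the events, is a Gaussian density times $N'$ acceptance or rejection probabilities. The Gaussian factor is absent when $\sigma=0$. This likelihood is continuous in $\theta$ in $L^1$, so $m_j^{(\ell)}$ is continuous in $\theta$. By \eqref{trunc}, so is $m_j(\cdot,X_0)$, almost surely.

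The mean ergodic theorem in $C(\Theta)$ and \eqref{contrast} show that $C_n$ converges uniformly in probability to $\sum_j2^{-j}|\E_{\theta_0}h_j-\E_\theta h_j|$. This limit is continuous. By the identification theorems it vanishes only at $\theta_0$, which proves (i).

\paragraph{Proof of (ii).}
Work on a closed ball of parameters in $U$. The first two derivatives of the above likelihood have $L^1$ norms at most $C(1+N)^2(1+N')^2$. Thus $\E\|m_j^{(\ell)}\|_{C^2}$ grows polynomially in $\ell$. Apply the interpolation inequality
\[\|f\|_{C^1}\le C\|f\|_\infty^{1/2}\|f\|_{C^2}^{1/2}\]
to $f=m_j^{(\ell+1)}-m_j^{(\ell)}$, and use \eqref{trunc} and the Cauchy--Schwarz inequality. It follows that $m_j$ is $C^1$, and that $\E\|m_j-m_j^{(\ell)}\|_{C^1}=O(\ell^{-\infty})$ for each $j$.

Under a unit Poisson first frame, the map $\theta\mapsto(\E_\theta h_j)_j$ is injective by Theorem~\ref{th:unl} or~\ref{th:tr}. Let $U_0$ be the open set where its differential is injective. If $U_0$ missed an open set, the rank would be constant and less than $p$ on a smaller one. The map would then be constant along a curve, which is impossible. So $U_0$ is dense.

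At $\theta_0\in U_0$, the differential is also injective under $\mu$. Suppose that it vanishes in a direction $v$. The family $(h_j)$ is stable under multiplication by indicators generating the $\sigma$-field of $X_0$. Hence $\partial_vm_j(\theta_0,X_0)=0$ $\mu$-almost surely, for every $j$. By (H2), this persists after Poisson resampling in $B_N$. Letting $N\to\infty$ and using the $C^1$ truncation bound, the derivative vanishes under the Poisson law. So $v=0$.

Choose $j_0$ such that the coordinates $j\le j_0$ already have rank $p$ under $\mu$. We apply the ergodic theorem to the functions $m_j$ in $C^1$. With probability tending to one, the sum in \eqref{contrast} is then at least $C^{-1}|\theta-\theta_0|$ on a fixed neighbourhood of $\theta_0$. By (i), $\hat\theta_n$ lies in this neighbourhood with probability tending to one. Since $C_n(\hat\theta_n)\le C_n(\theta_0)=O_p(|\Lambda_n|^{-1/2})$, the result follows. \qed

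\end{document}
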